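\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\bO}{\overline{\Omega}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}
\newcommand{\case}[1]{\smallskip\noindent\textbf{Case #1.}}

\title{Partial boundary regularity for the Monge--Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}\quad
We determine how large the set of singular boundary points can be for the Dirichlet problem
$$\det D^2u=f\quad\text{in }\Omega,\qquad u=\varphi\quad\text{on }\pO,$$
when $\Omega$ is uniformly convex, $f$ is positive and H\"older continuous, and $\pO,\varphi\in C^{2,\omega}$. In all dimensions, this set has zero surface measure for every $\varphi$ if and only if $\int_0^1(t\omega(t))^{-1/2}\,dt=\infty$. In the plane we characterize the sets that occur.

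\bigskip

\section{Introduction}

This paper concerns the boundary points at which the convex solution of the Dirichlet problem
\begin{equation}\label{DP}
\left\{\begin{array}{rcll}
\det D^2u&=&f&\text{in }\Omega,\\
u&=&\varphi&\text{on }\pO
\end{array}\right.
\end{equation}
fails to be of class $C^2$. Throughout, $\Omega\subset\R^n$, $n\ge2$, is a bounded uniformly convex domain, $u\in C(\bO)$ is the Alexandrov solution, and for some $\alpha\in(0,1)$
\begin{equation}\label{H}
\pO,\ \varphi\in C^{2,\alpha},\qquad f\in C^\alpha(\bO),\qquad 0<\lambda\le f\le\Lambda.
\end{equation}
We call $z\in\pO$ \emph{regular} if $u\in C^2(\bO\cap B_r(z))$ for some $r>0$. The other boundary points form the \emph{singular set} $\Sigma$. Surface measure on $\pO$ is denoted by $\sigma$.

For smooth data $\Sigma$ is empty, by the work of Ivochkina \cite{I}, Krylov \cite{K} and Caffarelli, Nirenberg and Spruck \cite{CNS}. Wang \cite{W} and Trudinger and Wang \cite{TW} showed that it suffices to have $\pO,\varphi\in C^3$; see \cite{HZ,JLLS,L} for recent extensions to other equations. On the other hand, Wang \cite{W} gave examples with $C^{2,1}$ data and a singular boundary point. Under \eqref{H} alone, Savin and Zhang \cite{SZ} proved that $\nabla u$ is H\"older continuous in $\bO$; see also \cite{CTW}.

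This leaves the question of the size of $\Sigma$ when the data are not $C^3$. Savin \cite{S} proved that $u$ is pointwise $C^{2,\alpha}$ at each boundary point where $\varphi$ separates quadratically from the tangent plane of $u$, and in particular at each point where $\pO$ and $\varphi$ have third order expansions. For $C^{2,1}$ data, Rademacher's theorem provides such expansions almost everywhere. For rougher data there may be none, and we know of no other result on the size of $\Sigma$. The corresponding interior question was answered by Mooney \cite{M}.

Here we answer the boundary question. Our first result needs nothing beyond \eqref{H}.

\begin{thm}\label{I1}
The set $\Sigma$ is closed and nowhere dense in $\pO$, and $u$ is $C^{2,\alpha}$ up to the boundary near every regular point.
\end{thm}

The measure of $\Sigma$ is governed by the modulus of continuity $\omega$ of the second derivatives of the data. Our conventions on $\omega$ are given in Definition \ref{mod}.

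\begin{thm}\label{I2}
Assume $\pO,\varphi\in C^{2,\omega}$ and
\begin{equation}\label{div}
\int_0^1\frac{dt}{\sqrt{t\,\omega(t)}}=\infty.
\end{equation}
Then $\sigma(\Sigma)=0$. If $\pO,\varphi\in C^{2,1}$, then the upper Minkowski dimension of $\Sigma$ is strictly less than $n-1$.
\end{thm}

Both assertions are optimal, in every domain and for every right-hand side.

\begin{thm}\label{I3}
Let $\Omega$, $f$ and $\epsilon>0$ be given, with $\pO\in C^{2,\omega}$. If \eqref{div} fails, there is $\varphi\in C^{2,\omega}$ for which
$$\sigma(\pO\setminus\Sigma)\le\epsilon.$$
If $\pO\in C^{2,1}$, there is $\varphi\in C^{2,1}$ for which $\Sigma$ has Hausdorff dimension at least $n-1-\epsilon$.
\end{thm}

When $\omega(t)$ is comparable to $t|\log t|^p$ near $0$, condition \eqref{div} says that $p\le2$. Thus almost every boundary point is regular if the second derivatives of the data lie in the Zygmund class, even though they may be nowhere differentiable. By contrast, for each $\alpha<1$ there is a solution of $\det D^2u=1$ in the ball, with $C^{2,\alpha}$ boundary values, which is singular on a subset of the sphere of nearly full measure.

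In two dimensions we identify all the possible singular sets.

\begin{thm}\label{I4}
Let $n=2$, $\pO\in C^3$ and $\alpha\le\beta\le1$, and fix $f$. A nonempty closed set $K\subset\pO$ is the singular set for some $\varphi\in C^{2,\beta}$ if and only if there is $c>0$ such that
$$\int_I\dist(x,K)^\beta\,d\sigma\ge c\,\sigma(I)^2\qquad\text{for every arc }I\subset\pO.$$
\end{thm}

For $\beta=1$ this means that $K$ is porous: every arc contains a subarc of comparable length which misses $K$. We do not obtain a characterization for $n\ge3$.

Theorems \ref{I1} and \ref{I2} also apply, with a smaller $\alpha$, to Lipschitz convex solutions of $\det D^2u=g(x,u,\nabla u)$ with $g$ positive and locally H\"older on $\bO\times\R\times\R^n$. An example is the equation of prescribed Gauss curvature. Indeed, the right-hand side lies between positive constants, so $\nabla u$ is H\"older continuous in $\bO$ by \cite[Theorem 1.2]{SZ}, and then \eqref{H} holds.

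The main step in the proof of Theorem \ref{I2} is inequality \eqref{line}. It states that, near a singular point, the distance to $\Sigma$ cannot be too small on average along boundary curves which follow the degenerate direction of the tangential Hessian. We derive it from Green's identity on an interval and from volume estimates for sections. The latter are quantitative forms of the standard argument for $C^3$ data, see \cite{CNS,W} and \cite[Proposition 3.2]{S}. For Theorem \ref{I3} we place a singular subsolution at each point of a Cantor set, as Mooney \cite{M} did in the interior. Our subsolutions are built from the function $(x_2+x_1^2)^{3/2}$, a singularity of the type found by Wang \cite{W}; it appears explicitly in \cite{L}.

Section \ref{s2} contains the notation and more precise forms of the four theorems, namely Theorems \ref{T1}--\ref{T4}. They are proved in Sections \ref{s3}--\ref{s6}, in that order.

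\section{Statement of main results}\label{s2}

\begin{defn}\label{mod}
A modulus is a continuous, concave, strictly increasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$, $\omega(1)=1$ and $\omega(t)=O(t^\alpha)$ as $t\to0$. A function is of class $C^{2,\omega}$ if its second derivatives have a multiple of $\omega$ as a modulus of continuity. We set
$$J(\delta):=\int_\delta^1\frac{dt}{\sqrt{t\,\omega(t)}},\qquad 0\le\delta\le1.$$
\end{defn}

We often use that $\omega(t)/t$ is nonincreasing; in particular $\omega(t)\ge t$ on $[0,1]$. From now on $\pO,\varphi\in C^{2,\omega}$. The choice $\omega(t)=t^\alpha$ gives \eqref{H}.

Unless stated otherwise, $c,C,\rho$ are positive constants which depend only on $n,\lambda,\Lambda,\omega$, the diameter and the uniform convexity of $\Omega$, and the $C^{2,\omega}$ norms of $\pO$ and $\varphi$. The letters $c,C$ may stand for different constants in different places.

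For $z\in\pO$ with inner unit normal $\nu_z$, let $s_z(x):=\nu_z\cdot(x-z)$. Then
\begin{equation}\label{height}
s_z(x)\ge c|x-z|^2\quad\text{in }\bO,\qquad s_z(x)\le C|x-z|^2\quad\text{on }\pO.
\end{equation}
Choose an affine function $l$ with $|\nabla l|\le C$ and $|\varphi-l|\le C|x-z|^2$ on $\pO$. The comparison principle (see \cite{G}) and the convexity of $u$ give
$$l+\Lambda^{1/n}|x-z|^2-Cs_z\le u\le l+Cs_z\quad\text{in }\bO.$$
Every affine function which touches $\varphi$ from below at $z$ has the form $l+ks_z$ with $k\in\R$. Hence, among the affine functions which lie below $u$ in $\bO$ and agree with $u$ at $z$, there is one which is largest in $\bO$. We denote it by $l_z$; its graph is the tangent plane of $u$ at $z$. We have
\begin{equation}\label{tangent}
|\nabla l_z|\le C,\qquad 0\le u-l_z\le Cs_z\quad\text{in }\bO.
\end{equation}
The \emph{tangential Hessian} $A_z\ge0$ is the Hessian of $(u-l_z)|_{\pO}$ at its minimum point $z$.

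The sections $S_h(z):=\{x\in\bO:\ u(x)<l_z(x)+h\}$ are convex, and
\begin{equation}\label{vol}
|S_h(z)|\le Ch^{n/2}.
\end{equation}
Indeed, by John's lemma $S_h(z)$ contains an ellipsoid $E$ with $|E|\ge c|S_h(z)|$. The convex quadratic polynomial $P$ with $\det D^2P=\lambda$ and $P=h$ on $\partial E$ satisfies $P\ge u-l_z\ge0$ in $E$, and its minimum is $h-c|E|^{2/n}$.

We need the following pointwise estimate of Savin.

\begin{lem}[{\cite[Theorems 1.1 and 7.1]{S}}]\label{savin}
Let $z\in\pO$ and assume $u-l_z\ge\mu|x-z|^2$ on $\pO$ for some $\mu>0$. Then there is a convex quadratic polynomial $P_z$ such that
$$\det D^2P_z=f(z),\qquad \|D^2P_z\|\le C_\mu,\qquad |u-P_z|\le C_\mu|x-z|^{2+\alpha}\quad\text{in }\bO,$$
where $C_\mu$ depends only on $\mu$, $\Omega$ and the data in \eqref{H}.
\end{lem}

Our first statement describes $\Sigma$ in terms of $A_z$.

\begin{thm}\label{T1}
Let $z\in\pO$. If $A_z>0$, then $u\in C^{2,\alpha}(\bO\cap B_r(z))$ for some $r>0$. Otherwise
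\begin{equation}\label{blow}
\limsup_{x\to z}\frac{u(x)-l_z(x)}{|x-z|^2}=\infty.
\end{equation}
Consequently $\Sigma=\{z\in\pO:\det A_z=0\}$. This set is closed and nowhere dense in $\pO$.
\end{thm}

Let
$$d(x):=\dist(x,\Sigma),\qquad \Sigma_\delta:=\{x\in\pO:\ d(x)\le\delta\}.$$
The next estimate implies Theorem \ref{I2}, since $J(\delta)=|\log\delta|$ when $\omega(t)=t$.

\begin{thm}\label{T2}
For all $\delta\in(0,1)$,
$$\sigma(\Sigma_\delta)\le Ce^{-cJ(\delta)}.$$
\end{thm}

The function $J$ gives the correct rate for every modulus.

\begin{thm}\label{T3}
Given $\Omega$, $f$ and $\epsilon>0$, there are $\varphi\in C^{2,\omega}$ and $c_\epsilon>0$ such that
$$\sigma(\Sigma_\delta)\ge c_\epsilon e^{-\epsilon J(\delta)}\qquad\text{for all }\delta\in(0,1).$$
If $J(0)<\infty$, we can also arrange that $\sigma(\pO\setminus\Sigma)\le\epsilon$. If $\omega(t)=t$, we can arrange that $\dim_H\Sigma\ge n-1-\epsilon$.
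\end{thm}

Finally, the planar characterization holds for a general modulus.

\begin{thm}\label{T4}
Let $n=2$ and $\pO\in C^3$, and fix $f$. A nonempty closed set $K\subset\pO$ equals $\Sigma$ for some $\varphi\in C^{2,\omega}$ if and only if there is $c_K>0$ such that
\begin{equation}\label{arcs}
\int_I\omega(\dist(x,K))\,d\sigma\ge c_K\,\sigma(I)^2\qquad\text{for every arc }I\subset\pO.
\end{equation}
\end{thm}

In the proofs, \emph{coordinates at} $z\in\pO$ are Euclidean coordinates in which $z=0$ and $\nu_z=e_n$. Then $\pO\cap B_\rho$ is contained in the part of $\pO$ parametrized by
$$X(y)=(y,\gamma(y)),\qquad y\in\R^{n-1},\ |y|<\rho,$$
where $\gamma(0)=0$, $\nabla\gamma(0)=0$, $|\nabla\gamma|\le1$ and $cI\le D^2\gamma\le CI$. We write
$$\psi:=\varphi\circ X,\qquad \kappa(y):=\partial_nl_{X(y)},\qquad g_y(\xi):=(u-l_{X(y)})(X(y+\xi))\ge0.$$
The function $\kappa$ is bounded, and Taylor's formula gives
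\begin{equation}\label{taylor}
g_y(\xi)=\int_0^1(1-t)\,\big[D^2\psi(y+t\xi)-\kappa(y)D^2\gamma(y+t\xi)\big]\xi\cdot\xi\,dt.
\end{equation}
In particular $g_y(\xi)\le C|\xi|^2$, and $A_{X(y)}$ is represented by the matrix
$$A(y):=D^2\psi(y)-\kappa(y)D^2\gamma(y).$$

\section{Proof of Theorem \ref{T1}}\label{s3}

We begin with three consequences of \eqref{vol}. The last two are needed in later sections.

\begin{lem}\label{sep}
Take coordinates at $z\in\pO$ and let $0<r\le\rho/8$.

\emph{(a)} We have $u(x)-l_z(x)\ge c|x-z|^4$ in $\bO$.

\emph{(b)} If $|y|\le\rho/2$ and $t_1,t_2\in[r/2,2r]$, then
$$g_y(-t_1e_1)+g_y(t_2e_1)\ge cr^3.$$

\emph{(c)} If $n\ge3$ and $\mu_1\le\mu_2\le\dots$ are the eigenvalues of $A(0)$, then
$$\mu_2+\omega(r)\ge cr^{2/3}.$$
\end{lem}

\begin{proof}
(a) Let $h>u(x)-l_z(x)$. By \eqref{height} it suffices to show that $x_n\le Ch^{1/2}$. Since $x_n$ is bounded, we may assume that $h/x_n$ is small. By \eqref{tangent}, $S_h(z)$ contains the slice of $\Omega$ at height $ch$, and this slice contains an $(n-1)$-dimensional ball of radius $ch^{1/2}$. The cone over the ball with vertex $x$ lies in $S_h(z)$. Thus $h^{(n-1)/2}x_n\le Ch^{n/2}$.

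(b) Let $h>g_y(-t_1e_1)+g_y(t_2e_1)$; we may assume $h\le r^3$. The section $S_h(X(y))$ contains the points
$$X(y),\quad X(y-t_1e_1),\quad X(y+t_2e_1),\qquad X(y+ch^{1/2}e_i),\quad 2\le i\le n-1.$$
The first three lie in a plane parallel to $e_1$ and $e_n$. They span a triangle of area at least $cr^3$, because $D^2\gamma\ge cI$. Hence the simplex spanned by all the points has volume at least $cr^3h^{(n-2)/2}$, and \eqref{vol} gives $h\ge cr^3$.

(c) Rotate so that $A(0)e_i=\mu_ie_i$, and let $h=Cr^2(\mu_2+\omega(r))$ with $C$ large. By \eqref{taylor}, $S_h(z)$ contains
$$0,\quad X(\pm re_1),\quad X(re_2),\qquad X(ch^{1/2}e_i),\quad 3\le i\le n-1.$$
The first four points span a tetrahedron of volume at least $cr^4$ in the span of $e_1,e_2,e_n$. Therefore $r^4h^{(n-3)/2}\le Ch^{n/2}$, that is, $h\ge cr^{8/3}$.
\end{proof}

The proof of the theorem has three steps.

\step{1} Assume $A_z>0$. We show that $u$ is $C^{2,\alpha}$ near $z$. In this step the constants may also depend on $u$, $z$ and $f$.

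Take coordinates at $z$. As $y\to0$, any limit of the functions $l_{X(y)}$ lies below $u$ and agrees with $u$ at $z$, so it lies below $l_z$. Thus $\limsup_{y\to0}\kappa(y)\le\kappa(0)$. By \eqref{taylor},
$$g_y(\xi)\ge\tfrac14A(0)\xi\cdot\xi\qquad\text{for all small }y,\xi.$$
Together with Lemma \ref{sep}(a), this shows that Lemma \ref{savin} applies, with the same $\mu$, at all boundary points $\zeta$ near $z$. Comparing $P_\zeta$ and $P_{\zeta'}$ in a nearby ball in $\Omega$ of radius comparable to $|\zeta-\zeta'|$, we get
\begin{equation}\label{PP}
\|D^2P_\zeta-D^2P_{\zeta'}\|\le C|\zeta-\zeta'|^\alpha.
\end{equation}

Let $x\in\Omega$ be close to $z$, let $\zeta$ be its nearest boundary point, and let $t=|x-\zeta|$. In $B_1$, the function $v(\xi)=t^{-2}(u-l_\zeta)(x+t\xi)$ differs by at most $Ct^\alpha$ from a uniformly convex quadratic polynomial $P$ with $D^2P=D^2P_\zeta$. So the sections of $v$ of a fixed small height centered in $B_{3/4}$ are compactly contained in $B_1$. Caffarelli's interior estimates \cite{C1,C2} give $\|v\|_{C^{2,\alpha}(B_{3/4})}\le C$. It follows that $v-P$ solves a uniformly elliptic linear equation with $C^\alpha$ coefficients. Its right-hand side $f(x+t\xi)-f(\zeta)$ has $C^\alpha$ norm at most $Ct^\alpha$. By the Schauder estimates,
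$$\|D^2u(x)-D^2P_\zeta\|\le Ct^\alpha,\qquad [D^2u]_{C^\alpha(B_{t/2}(x))}\le C.$$
We use the second bound if $|x-x'|<t/2$, and the first bound and \eqref{PP} otherwise. We obtain $\|D^2u(x)-D^2u(x')\|\le C|x-x'|^\alpha$ for all $x,x'\in\Omega$ near $z$.

\step{2} Assume $\det A_z=0$, and take coordinates at $z$ with $A(0)e_1=0$. If \eqref{blow} fails, then $u-l_z\le N|x|^2$ near $0$ for some $N\ge1$. Let $r$ be small and $h=Cr^2\omega(r)$. Then $S_h(z)$ contains the point $X(re_1)$ and a ball of radius $c(h/N)^{1/2}$ lying in $B_{h^{1/2}}$. Since $h^{1/2}=o(r)$,
$$|S_h(z)|\ge c(h/N)^{(n-1)/2}\,r,$$
and this contradicts \eqref{vol} as $r\to0$. Hence \eqref{blow} holds. At a regular point $l_z$ is the first order Taylor polynomial of $u$, so $z\in\Sigma$.

\step{3} The set $\Sigma$ is closed by definition. We show that the regular points are dense.

Fix $z_0\in\pO$ and $x\in\Omega$, and let $l$ be a supporting affine function at $x$ of the convex envelope of $\varphi$. Then $l\le\varphi$ on $\pO$, and $x$ lies in the convex hull of the contact set $\{\varphi=l\}$. Hence this set contains a point $z$ with $s_{z_0}(z)\le s_{z_0}(x)$, and a second point $z'\ne z$. Write $l=l_z+ks_z$. By Lemma \ref{sep}(a),
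$$ks_z(z')=u(z')-l_z(z')>0.$$
So $k>0$. Since $\varphi-l_z\ge ks_z$ on $\pO$, we have $A_z>0$, and $z$ is regular. Finally, $z\to z_0$ as $x\to z_0$, by \eqref{height}.
\qed

\section{Proof of Theorem \ref{T2}}\label{s4}

We may assume $\Sigma\ne\emptyset$. We write $y=(t,y'')\in\R\times\R^{n-2}$ and
$$Q_r:=\{(t,y''):\ |t|\le r,\ |y''|\le r\}.$$
Let $r_0>0$ be a small constant. A radius $r\le r_0$ is called \emph{good} if $n=2$, or if $n\ge3$ and $\omega(r)\le2r^{7/8}$.

\step{1} Let $z\in\Sigma$, and take coordinates at $z$ with $A(0)e_1=0$. We prove that, for every good $r$,
\begin{equation}\label{line}
\int_{-r}^r\omega\big(d(X(t,y''))\big)\,dt\ge cr^2\qquad\text{whenever }|y''|\le r.
\end{equation}

We replace $\kappa$ by a quantity which depends only on the data. Define
$$\kappa^*(y):=\min_{|\xi|=1}\frac{D^2\psi(y)\xi\cdot\xi}{D^2\gamma(y)\xi\cdot\xi},\qquad A^*(y):=D^2\psi(y)-\kappa^*(y)D^2\gamma(y),$$
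and let $g^*_y(\xi)$ be the right-hand side of \eqref{taylor} with $\kappa^*(y)$ in place of $\kappa(y)$. Both $\kappa^*$ and $A^*$ are bounded and have modulus of continuity $C\omega$. Consequently
\begin{equation}\label{shift}
|g^*_y(\xi)-g^*_w(\xi)|\le C\omega(|y-w|)\,|\xi|^2.
\end{equation}
The number $\kappa^*(y)$ is the only $k$ for which $D^2\psi(y)-kD^2\gamma(y)$ is nonnegative and singular. By Theorem \ref{T1},
\begin{equation}\label{agree}
\kappa^*(w)=\kappa(w)\quad\text{and}\quad g^*_w=g_w\qquad\text{if }X(w)\in\Sigma.
\end{equation}

We claim that
\begin{equation}\label{A11}
0\le A^*_{11}\le Cr^{13/12}\quad\text{in }Q_r.
\end{equation}
If $n=2$, then $A^*\equiv0$. If $n\ge3$ and $y\in Q_r$, write
$$A^*(y)=\begin{pmatrix}A^*_{11}&b^T\\ b&B\end{pmatrix}.$$
Since $\|A^*(y)-A(0)\|\le C\omega(r)\le Cr^{7/8}$, we have $|b|\le Cr^{7/8}$. Moreover $B\ge cr^{2/3}I$ by Lemma \ref{sep}(c), provided $r_0$ is small. As $\det A^*(y)=0$,
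$$A^*_{11}=b^TB^{-1}b\le Cr^{\frac74-\frac23},$$
which is \eqref{A11}.

Now fix $y''$, and regard $\psi,\gamma,\kappa^*,A^*_{11}$ as functions of $t\in[-r,r]$. For $v\in C^2([-r,r])$ let
$$Gv(t):=\frac{r+t}{2r}\,v(r)+\frac{r-t}{2r}\,v(-r)-v(t).$$
Then $(Gv)''=-v''$ and $Gv(\pm r)=0$. Integration by parts gives $\int_{-r}^r\gamma''\,G\psi\,dt=\int_{-r}^r\psi''\,G\gamma\,dt$. Hence the function $E(t):=G\psi(t)-\kappa^*(t)\,G\gamma(t)$ satisfies
\begin{equation}\label{green}
\int_{-r}^r\gamma''E\,dt=\int_{-r}^rA^*_{11}\,G\gamma\,dt\le Cr^{4+\frac1{12}},
\end{equation}
where we used \eqref{A11} and $0\le G\gamma\le Cr^2$.

Next we bound $E$ from below. Since $G$ annihilates affine functions, for $y=(t,y'')$ we have
$$E(t)=\frac{r+t}{2r}\,g^*_y\big((r-t)e_1\big)+\frac{r-t}{2r}\,g^*_y\big(-(r+t)e_1\big).$$
Because $0\in\Sigma$, a point of $\Sigma$ nearest to $X(y)$ has the form $X(w)$ with $|w|\le4r$ and $|w-y|\le d(X(y))$. By \eqref{shift} and \eqref{agree}, replacing $g^*_y$ by $g_w$ changes the last expression by at most $Cr^2\omega(d(X(y)))$. The resulting expression is nonnegative. For $|t|\le r/2$ it is at least $cr^3$, by Lemma \ref{sep}(b). Thus
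$$E(t)\ge cr^3\,\mathbf 1_{\{|t|\le r/2\}}-Cr^2\omega\big(d(X(t,y''))\big).$$
Inserting this in \eqref{green} and using $c\le\gamma''\le C$, we find
$$cr^4\le Cr^2\int_{-r}^r\omega\big(d(X(t,y''))\big)\,dt+Cr^{4+\frac1{12}}.$$
This proves \eqref{line} if $r_0$ is small.

\step{2} For $\tau\in(0,1]$ let
$$\ell:=\omega^{-1}(\tau),\qquad q(\tau):=\sqrt{\ell/\tau}\le1.$$
We prove that if $\tau\le r_0/2$ and $q(\tau)\ge\tau^{1/16}$, then
\begin{equation}\label{layer}
\int_{\pO\cap\{d<\ell\}}\omega(d)\,d\sigma\ge c\,\tau q(\tau)\,\sigma(\{d<\ell\}).
\end{equation}

Set $r:=2\sqrt{\ell\tau}=2\tau q(\tau)$, so that $2\ell\le r\le2\tau\le r_0$. This radius is good, because
$$\omega(r)\le\frac r\ell\,\omega(\ell)=r\,q(\tau)^{-2}\le r\tau^{-1/8}\le2r^{7/8}.$$
Take $z\in\Sigma$ and coordinates as in Step 1. Fix $|y''|\le r$ and write $d(t)=d(X(t,y''))$ for $|t|\le r$. We claim that
\begin{equation}\label{trunc}
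\int_{\{d(t)<\ell\}}\omega(d(t))\,dt\ge cr\,\big|\{d(t)<\ell\}\big|.
\end{equation}

\case{1} $d(t)\ge\ell/2$ for all $t$. Then $\omega(d(t))\ge\tau/2\ge r/4$, and \eqref{trunc} follows.

\case{2} $d(t)<\ell$ for all $t$. Then \eqref{trunc} is \eqref{line}.

\case{3} $d(t)$ takes a value less than $\ell/2$ and a value at least $\ell$. Since $d(t)$ is $2$-Lipschitz, it lies strictly between $\ell/2$ and $\ell$ on an interval of length at least $\ell/4$. The left-hand side of \eqref{trunc} is then at least $\ell\tau/8=r^2/32$, which suffices.

\smallskip
Integrating \eqref{trunc} in $y''$, we obtain
$$\int_{X(Q_r)\cap\{d<\ell\}}\omega(d)\,d\sigma\ge cr\,\sigma\big(X(Q_r)\cap\{d<\ell\}\big).$$
Note that $\pO\cap B_r(z)\subset X(Q_r)\subset B_{2r}(z)$. Let $\{z_i\}$ be a maximal $r/2$-separated subset of $\Sigma$. The balls $B_r(z_i)$ cover $\{d<\ell\}$, and the balls $B_{2r}(z_i)$ have bounded overlap. We apply the last inequality at each $z_i$, in its own coordinates, and sum over $i$. This gives \eqref{layer}.

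\step{3} Define
$$U(\tau):=\int_{\pO}\Big(1-\frac{\omega(d)}\tau\Big)^+d\sigma,\qquad\tau>0.$$
This function is positive, nondecreasing and locally Lipschitz. For almost every $\tau\in(0,1]$,
$$U(\tau)\le\sigma(\{d<\ell\}),\qquad U'(\tau)=\frac1{\tau^2}\int_{\pO\cap\{d<\ell\}}\omega(d)\,d\sigma.$$
Therefore
$$\tau U'(\tau)\ge c\,\big(q(\tau)-\tau^{1/16}\big)\,U(\tau)\qquad\text{for a.e. }\tau\le r_0/2.$$
Indeed, this follows from \eqref{layer} when $q(\tau)\ge\tau^{1/16}$, and otherwise the right-hand side is negative. We integrate, and use that $U\le\sigma(\pO)$, $q\le1$ and $\int_0^1\tau^{-15/16}d\tau<\infty$. We find
$$\sigma(\Sigma_\delta)\le2U(2\omega(\delta))\le C\exp\Big(-c\int_{\omega(\delta)}^1q(\tau)\,\frac{d\tau}\tau\Big).$$
Finally, the substitution $\tau=\omega(t)$ and an integration by parts give
$$\int_{\omega(\delta)}^1q(\tau)\,\frac{d\tau}\tau=\int_\delta^1\frac{t^{1/2}\,\omega'(t)}{\omega(t)^{3/2}}\,dt=J(\delta)-2+2\sqrt{\frac{\delta}{\omega(\delta)}}\ge J(\delta)-2.$$
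The theorem is proved.
\qed

\section{Proof of Theorem \ref{T3}}\label{s5}

For a nonempty closed set $K\subset\mathbb T:=\R/2\pi\mathbb Z$, let $d_K$ be the distance to $K$. We call $K$ \emph{admissible} if, for some $c_K>0$,
\begin{equation}\label{adm}
\int_I\omega(d_K)\,d\theta\ge c_K|I|^2\qquad\text{for every arc }I\subset\mathbb T.
\end{equation}
Place the origin inside $\Omega$ and write $x=(\bar x,\hat x)\in\R^2\times\R^{n-2}$. When $n=2$, all terms involving $\hat x$ are to be omitted. For an admissible $K$ and $\eta\in(0,1)$, let
$$Z:=\{z\in\pO:\ |\bar z|\ge\eta|z|,\ \arg\bar z\in K\}.$$
In Steps 1--3 we construct $\varphi\in C^{2,\omega}$ with $Z\subset\Sigma$. In these steps $c,C$ depend only on $\Omega,\omega,K$ and $\eta$. In Step 4 we choose $K$ and $\eta$.

\step{1} We construct a function $H$ on $\R^2$, homogeneous of degree one, whose Hessian vanishes on the rays through $K$ and which separates at least cubically from its tangent planes in the angular variable.

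Let $a=0$ on $K$. On each component $(\theta_0,\theta_0+m)$ of $\mathbb T\setminus K$, let
$$a(\theta)=\omega(m)\sin\frac{\pi(\theta-\theta_0)}m.$$
Since $\omega(t)/t$ is nonincreasing, $a$ has modulus of continuity $\pi\omega$, and $a\ge cd_K$. Moreover
\begin{equation}\label{mass}
\int_Ia\,d\theta\ge c|I|^2\qquad\text{for every arc }I.
\end{equation}
Indeed, if the first or the last third of $I$ misses $K$, this follows from $a\ge cd_K$. Otherwise, every component of $\mathbb T\setminus K$ which meets the middle third is contained in $I$. On such a component, $\int a=\frac2\pi m\,\omega(m)\ge\frac2\pi\int\omega(d_K)$. We then apply \eqref{adm} to the middle third.

Let $v_\theta=(\cos\theta,\sin\theta)$ and $v_\theta^\perp=(-\sin\theta,\cos\theta)$. By \eqref{mass}, the function $b\mapsto\int_{\mathbb T}a\,e^{b\cdot v_\theta}d\theta$ is coercive on $\R^2$. We take a minimum point $b$ and replace $a$ by $a\,e^{b\cdot v_\theta}$. The new function $a\ge0$ vanishes on $K$, is smooth off $K$, has modulus $C\omega$ and satisfies \eqref{mass}. In addition, $\int_{\mathbb T}a\,v_\theta\,d\theta=0$. Hence the equation $p''+p=a$ has a solution $p\in C^{2,\omega}(\mathbb T)$.

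Define $H(\varrho v_\theta):=\varrho\,p(\theta)$ for $\varrho\ge0$. Then
\begin{equation}\label{D2H}
D^2H(\varrho v_\theta)=\varrho^{-1}a(\theta)\,v_\theta^\perp\otimes v_\theta^\perp\qquad(\varrho>0).
\end{equation}
For $\bar x=\varrho v_{\theta'}$ with $|\theta'-\theta|\le\pi$, we have
\begin{equation}\label{cubic}
R_\theta(\bar x):=H(\bar x)-\nabla H(v_\theta)\cdot\bar x=\varrho\int_\theta^{\theta'}\sin(\theta'-t)\,a(t)\,dt\ge c\varrho\,|\theta'-\theta|^3.
\end{equation}
Here we applied \eqref{mass} to the middle third of the arc from $\theta$ to $\theta'$, on which $|\sin(\theta'-t)|\ge c|\theta'-\theta|$. The function $(R_0+R_\pi)/2$ differs from $H$ by a linear function and is positive away from the origin. Replacing $H$ by this function, we may assume $p>0$.

\step{2} Let
$$F(x):=\big(H(\bar x)^2+|\hat x|^2\big)^{1/2}.$$
Then $F$ is locally $C^{2,\omega}$ in $\{\bar x\ne0\}$, and $c\le F\le C$ on $\pO$. Fix $z\in Z$, and set $\theta=\arg\bar z$ and $l(x):=\nabla F(z)\cdot x$. By homogeneity, $l(z)=F(z)$. We construct a convex function $W\in C(\bO)\cap C^\infty(\Omega)$ such that
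\begin{equation}\label{Wprop}
W\ge0\quad\text{and}\quad\det D^2W\ge c\quad\text{in }\Omega,\qquad W\le C(F-l)\quad\text{on }\pO.
\end{equation}

Consider the unit vector
$$Y(x)=(Y_0(x),\hat Y(x)):=\frac{(H(\bar x),\hat x)}{F(x)}\in\R\times\R^{n-2}.$$
Since $\nabla F(z)=(Y_0(z)\nabla H(\bar z),\hat Y(z))$, we have
$$F(x)-l(x)=\tfrac12F(x)\,|Y(x)-Y(z)|^2+Y_0(z)R_\theta(\bar x).$$
As $Y_0(z)\ge c$, it follows that
\begin{equation}\label{Fl}
|Y(x)-Y(z)|^2+R_\theta(\bar x)\le C(F-l)(x)\quad\text{on }\pO.
\end{equation}

Define the linear maps
$$T(x):=v_\theta^\perp\cdot\bar x,\qquad L(x):=\hat x-\frac{\nabla H(\bar z)\cdot\bar x}{H(\bar z)}\,\hat z.$$
We can write
$$L(x)=F(x)\Big[\hat Y(x)-\frac{Y_0(x)}{Y_0(z)}\hat Y(z)\Big]+\frac{R_\theta(\bar x)}{H(\bar z)}\,\hat z.$$
The bracket is bounded by $C|Y(x)-Y(z)|$, and $0\le R_\theta\le C$ on $\pO$. So \eqref{Fl} gives
\begin{equation}\label{Lbound}
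|L|^2\le C(F-l)\quad\text{on }\pO.
\end{equation}
Next let $x\in\pO$, and write $\bar x=\varrho v_{\theta'}$ with $|\theta'-\theta|\le\pi$. Then
$$\frac x{F(x)}=\Big(Y_0(x)\frac{v_{\theta'}}{p(\theta')},\ \hat Y(x)\Big),\qquad 0\le Y_0(x)\le C\varrho.$$
The radial projection of $\{F=1\}$ onto $\pO$ is Lipschitz, and therefore
$$|x-z|\le C\Big|\frac x{F(x)}-\frac z{F(z)}\Big|\le C|Y(x)-Y(z)|+C\varrho\,|\theta'-\theta|.$$
We take cubes and use \eqref{cubic} and \eqref{Fl}. Since $\varrho$ and $Y$ are bounded,
\begin{equation}\label{xbound}
|x-z|^3\le C(F-l)(x)\quad\text{on }\pO.
\end{equation}

Now set
$$W:=|L|^2+\big(s_z+T^2\big)^{3/2}.$$
This function is nonnegative and convex in $\bO$, and smooth in $\Omega$. Since $T(z)=0$, the upper bound in \eqref{Wprop} follows from \eqref{height}, \eqref{Lbound} and \eqref{xbound}.

The common kernel of $L$ and $T$ is the line $\R z$, and $\nu_z\cdot z\ne0$ because $0\in\Omega$. Hence $(L,T,s_z)$ is a system of affine coordinates. Its Jacobian depends continuously on $z$ in the compact set $Z$, so it is bounded away from zero. In these coordinates a direct computation gives $\det D^2W=2^{n-2}\cdot\frac94$. This proves \eqref{Wprop}.

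\step{3} We define $\varphi$ and show that $Z\subset\Sigma$.

Let $0\le\chi\le1$ be smooth near $\pO$, with $\chi=0$ where $|\bar x|\le\eta|x|/4$ and $\chi=1$ where $|\bar x|\ge\eta|x|/2$. Set
$$\varphi:=M\Big[\chi F+(1-\chi)\max_{\pO}F\Big].$$
Then $\varphi\in C^{2,\omega}(\pO)$, and $\varphi\ge MF$ with equality near $Z$. By \eqref{Wprop} we can choose first $N$ and then $M$, both independent of $z\in Z$, so that
$$\det D^2(Ml+NW)\ge\Lambda\quad\text{in }\Omega,\qquad Ml+NW\le MF\le\varphi\quad\text{on }\pO.$$
The comparison principle gives $u\ge Ml+NW\ge Ml$ in $\bO$. Also $u(z)=Ml(z)$. Hence $l_z\ge Ml$ in $\bO$, and
$$0\le u-l_z\le M(F-l)\quad\text{on }\pO\text{ near }z.$$
Since $F-l$ and its gradient vanish at $z$, the form $A_z$ is bounded above by the restriction of $MD^2F(z)$ to the tangent hyperplane of $\pO$ at $z$.

By \eqref{D2H}, the second derivatives of the map $x\mapsto(H(\bar x),\hat x)\in\R^{n-1}$ vanish at $z$. The function $F$ is the Euclidean norm of this map, and the Hessian of the norm in $\R^{n-1}$ has rank $n-2$. Thus $D^2F(z)$ has rank at most $n-2$. It follows that $\det A_z=0$, and $z\in\Sigma$ by Theorem \ref{T1}.

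\step{4} We choose $K$. In this step we rescale $\mathbb T$ to have length one, which affects only the constant in \eqref{adm}.

Let $\vartheta\in(0,1/2]$, $K_0=[0,1]$ and $r_0=1$. Suppose that $K_k$ consists of $2^k$ closed intervals of length $r_k$. We obtain $K_{k+1}$ by removing from the middle of each of them an open interval of length $\vartheta_kr_k$, where
$$\vartheta_k:=\vartheta\sqrt{\frac{r_k}{\omega(r_k)}}\le\vartheta.$$
Thus $r_k/4\le r_{k+1}\le r_k/2$. Let $K=\bigcap_kK_k$.

This set is admissible. If the middle third of an arc $I$ misses $K$, then $\int_I\omega(d_K)\ge\int_Id_K\ge c|I|^2$. Otherwise $I$ contains an interval of $K_k$ with $|I|/12<r_k\le|I|/3$. The integral of $\omega(d_K)$ over the gap removed from this interval is at least
$$\frac{\vartheta_kr_k}2\,\omega\Big(\frac{\vartheta_kr_k}4\Big)\ge\frac{\vartheta_k^2\,r_k\,\omega(r_k)}8=\frac{\vartheta^2r_k^2}8,$$
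and \eqref{adm} follows.

Since $t/\omega(t)$ is nondecreasing,
$$\vartheta_j\log2\le\vartheta\int_{r_j}^{r_{j-1}}\frac{dt}{\sqrt{t\,\omega(t)}}\qquad\text{for }j\ge1.$$
Given $\delta\in(0,1)$, choose $k$ with $r_k\le\delta<r_{k-1}$. Then $K_k\subset\{d_K\le\delta\}$, so
\begin{equation}\label{cantor}
|\{d_K\le\delta\}|\ge\prod_{j<k}(1-\vartheta_j)\ge\exp\Big(-2\sum_{j<k}\vartheta_j\Big)\ge e^{-2\vartheta-3\vartheta J(\delta)}.
\end{equation}

The map $x\mapsto x/|x|$ from $\pO$ to $S^{n-1}$ is bi-Lipschitz. It sends $Z$ onto the set of $\xi\in S^{n-1}$ with $|\bar\xi|\ge\eta$ and $\arg\bar\xi\in K$. By the rotation invariance of the measure on $S^{n-1}$, for $\eta\le1/2$ we have
$$\sigma(\Sigma_\delta)\ge c\,|\{d_K\le c\delta\}|,\qquad \sigma(\pO\setminus\Sigma)\le C\big(\eta+1-|K|\big),$$
where now $c,C$ are independent of $\eta$ and $\vartheta$.

Since $J(c\delta)\le J(\delta)+C$, the first assertion of the theorem follows from \eqref{cantor} if $3\vartheta\le\epsilon$. If $J(0)<\infty$, then \eqref{cantor} gives $|K|\ge e^{-2\vartheta-3\vartheta J(0)}$. The second assertion follows by taking $\eta$ and $\vartheta$ small. If $\omega(t)=t$, then $\vartheta_k=\vartheta$ for all $k$, and $K$ is self-similar. As $Z$ contains a bi-Lipschitz image of the product of $K$ with an $(n-2)$-dimensional ball,
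$$\dim_H\Sigma\ge n-2+\frac{\log2}{\log\frac2{1-\vartheta}}.$$
The right-hand side tends to $n-1$ as $\vartheta\to0$.
\qed

\section{Proof of Theorem \ref{T4}}\label{s6}

\noindent\textbf{Step 1.} Assume $K=\Sigma$ for some $\varphi\in C^{2,\omega}$, and let $I\subset\pO$ be an arc. If the middle third of $I$ misses $\Sigma$, then $d\ge c\sigma(I)$ on the middle ninth, and the inequality in \eqref{arcs} follows. Otherwise we take a point $z\in\Sigma$ in the middle third and set $r=c\sigma(I)$, with $c$ so small that $r$ is good and $X([-r,r])\subset I$. This is possible because all small radii are good when $n=2$. The inequality then follows from \eqref{line}.

\step{2} Assume \eqref{arcs}. Place the origin inside $\Omega$. The map $\arg:\pO\to\mathbb T$ is bi-Lipschitz, so the image of $K$ is admissible. We apply Steps 1--3 of Section \ref{s5} to this image. Since $n=2$, we have $Z=K$ and $\chi\equiv1$. We obtain boundary values $\varphi=MH\in C^{2,\omega}$ with $K\subset\Sigma$.

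It remains to show that every $z\in\pO\setminus K$ is regular. The function $a$ is smooth near $\arg z$, so $H$ is smooth near $z$. Thus, in coordinates at $z$, both $\psi$ and $\gamma$ are $C^3$ near $0$. If $z\in\Sigma$, then $A(0)=0$, and $g_0(t)=bt^3+o(|t|^3)$ for some $b\in\R$. Hence
$$g_0(-r)+g_0(r)=o(r^3),$$
which contradicts Lemma \ref{sep}(b). Therefore $\Sigma=K$.
\qed

\begin{thebibliography}{JLLS}

\bibitem[C1]{C1} L. A. Caffarelli, \emph{A localization property of viscosity solutions to the Monge--Amp\`ere equation and their strict convexity}, Ann. of Math. (2) 131 (1990), 129--134.

\bibitem[C2]{C2} L. A. Caffarelli, \emph{Interior $W^{2,p}$ estimates for solutions of the Monge--Amp\`ere equation}, Ann. of Math. (2) 131 (1990), 135--150.

\bibitem[CNS]{CNS} L. Caffarelli, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for nonlinear second-order elliptic equations. I. Monge--Amp\`ere equation}, Comm. Pure Appl. Math. 37 (1984), 369--402.

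\bibitem[CTW]{CTW} L. A. Caffarelli, L. Tang and X.-J. Wang, \emph{Global $C^{1,\alpha}$ regularity for Monge--Amp\`ere equation and convex envelope}, Arch. Ration. Mech. Anal. 244 (2022), 127--155.

\bibitem[G]{G} C. E. Guti\'errez, \emph{The Monge--Amp\`ere Equation}, Birkh\"auser, Boston, 2001.

\bibitem[HZ]{HZ} L. Huang and X. Zhang, \emph{The Dirichlet problem for complex Monge--Amp\`ere equations with H\"older continuous right-hand sides}, arXiv:2611.11173.

\bibitem[I]{I} N. M. Ivochkina, \emph{A priori estimate of $\|u\|_{C^2(\overline\Omega)}$ of convex solutions of the Dirichlet problem for the Monge--Amp\`ere equation}, Zap. Nauchn. Sem. LOMI 96 (1980), 69--79.

\bibitem[JLLS]{JLLS} F. Jiang, J. Liu, J. Lu and C. Sun, \emph{Global regularities for the Dirichlet problem of Monge--Amp\`ere type equations}, arXiv:2611.32891.

\bibitem[K]{K} N. V. Krylov, \emph{Boundedly inhomogeneous elliptic and parabolic equations in a domain}, Izv. Akad. Nauk SSSR Ser. Mat. 47 (1983), 75--108.

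\bibitem[L]{L} Y. Lyu, \emph{Global $W^{2,p}$ and $C^{2,\alpha}$ regularity for the sigma-$2$ equation}, arXiv:2609.11909.

\bibitem[M]{M} C. Mooney, \emph{Partial regularity for singular solutions to the Monge--Amp\`ere equation}, Comm. Pure Appl. Math. 68 (2015), 1066--1084.

\bibitem[S]{S} O. Savin, \emph{Pointwise $C^{2,\alpha}$ estimates at the boundary for the Monge--Amp\`ere equation}, J. Amer. Math. Soc. 26 (2013), 63--99.

\bibitem[SZ]{SZ} O. Savin and Q. Zhang, \emph{Boundary H\"older gradient estimates for the Monge--Amp\`ere equation}, arXiv:1810.10688.

\bibitem[TW]{TW} N. S. Trudinger and X.-J. Wang, \emph{Boundary regularity for the Monge--Amp\`ere and affine maximal surface equations}, Ann. of Math. (2) 167 (2008), 993--1028.

\bibitem[W]{W} X.-J. Wang, \emph{Regularity for Monge--Amp\`ere equation near the boundary}, Analysis 16 (1996), 101--107.

\end{thebibliography}

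\end{document}
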